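# Few representations determine the spectral gap of signed and coloured interchange processes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Alon and Ghosh proved that the spectral gap of the signed interchange process with arbitrary sign flips is attained in one of $n+1$ irreducible representations, of total dimension $2^n+n-2$, and that all of them are needed. We show that for large $n$ six of them always determine the gap up to a factor $1+o(1)$. The same six determine it exactly unless some flipped set has size close to $n/2$. We find the minimal families for small sets (four representations) and for large sets (five). This answers both questions of Alon and Ghosh for every fixed $k\ge2$ and large $n$, and more generally for $2\le k\le cn$. We also prove reductions to boundedly many representations for every wreath product $G\wr S_n$.

## 1. Introduction

Fix a nontrivial finite group $G$ and let $W_n=G^n\rtimes S_n$. Choose weights $a_{xy}\ge0$ for the transpositions and $\alpha_h=\alpha_{h^{-1}}\ge0$ for $h\in G^n$. Call $h$ an *update* if $\alpha_h>0$. Put
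$$\Delta=\Delta_T+\sum_h\alpha_h(1-h),\qquad \Delta_T=\sum_{x<y}a_{xy}\bigl(1-(xy)\bigr).$$
For an irreducible unitary representation (irrep) $\rho$, let $\lambda(\rho)$ be the least eigenvalue of $\rho(\Delta)$. The spectral gap is $\psi=\min_{\rho\ne1}\lambda(\rho)$.

Let $\mathrm{std}$ be the lift of $[n-1,1]$ to $W_n$, and put $\gamma=\lambda(\mathrm{std})$. This is the gap of the graph Laplacian $L$ with edge weights $a_{xy}$. An irrep is *spherical* if it has a nonzero $S_n$-fixed vector.

For $G=\{\pm1\}$ we have $W_n=B_n$, and the updates are the sign flips $s_A$, $A\subseteq[n]$, with weights $\alpha_A$. The spherical irreps are $\rho_j=([n-j],[j])$ for $0\le j\le n$. The irrep $\rho_j$ has a basis indexed by the $j$-sets $S$, on which $s_A$ acts by $(-1)^{|A\cap S|}$. Write $\lambda_j=\lambda(\rho_j)$.

### Previous results

Aldous' conjecture, proved by Caputo, Liggett and Richthammer [CLR], implies that
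$$\lambda(\rho)\ge\gamma\quad\text{for every non-spherical irrep }\rho.\tag{1}$$

- For $B_n$, Alon and Ghosh [AG] proved (1), deduced that $\psi=\min(\gamma,\lambda_1,\dots,\lambda_n)$, and showed that no term can be omitted.
- Zhu [Z] extended this to every $G$. The irrep $\mathrm{std}$ and the nontrivial spherical irreps determine the gap, and all of them are needed, up to duality.
- Families of bounded size were known for single-site updates, by Cesi [C] for $B_n$ and by Ghosh [Gh] for general $G$ with rates of product form. Levhari and Puder [LP] treat a different, block-averaging dynamics.

Questions 1 and 2 of [AG] ask for minimal families when all flipped sets satisfy $|A|\le k$, or all satisfy $|A|\ge n-k$. In particular, for fixed $k$, do these families have bounded size and polynomial total dimension? I know of no earlier answer for any $k\ge2$.

### New results

The restriction of an irrep of $W_n$ to $G^n$ is a sum of irreps $\theta_1\boxtimes\dots\boxtimes\theta_n$, all rearrangements of one another. Define its *depth* as the least number of factors that must be deleted so that the remaining ones all equal a single one-dimensional character. Thus $\rho_j$ has depth $\min(j,n-j)$.

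Let $\mathcal E_r$ consist of $\mathrm{std}$ and the nontrivial spherical irreps of depth at most $r$, and put $\psi_r=\min_{\rho\in\mathcal E_r}\lambda(\rho)$. For fixed $G$ and $r$, the family $\mathcal E_r$ has boundedly many members, each of dimension $O(n^r)$ (see the embedding in §4, Case 1).

**Theorem 1.** Fix $G$ and $0<\varepsilon<1$. There are $n_0=n_0(G,\varepsilon)$ and $c=c(G)>0$ such that the following hold for all weights.

**(a)** If $n\ge n_0$, then $(1-\varepsilon)\psi_2\le\psi\le\psi_2$.

**(b)** If $n\ge1/c$ and every update has at most $cn$ non-identity coordinates, then $\psi=\psi_1$.

**(c)** Suppose that $G$ is abelian, $n\ge n_0$, and $\bigl|\frac1n\sum_x\theta(h_x)\bigr|\ge\varepsilon$ for every update $h$ and every character $\theta$ of $G$. Then $\psi=\psi_2$.

For $B_n$, fix a class of allowed sets $A$. Call an irrep *necessary* if, for some allowed weights, it is the unique minimizer of $\lambda$ among nontrivial irreps. A family is *the minimal family* if it always attains the gap and all its members are necessary.

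**Theorem 2.** There is an absolute constant $c>0$ such that the following hold for $B_n$.

**(a)** For $2\le k\le cn$ and sets with $|A|\le k$, the minimal family is $\{\mathrm{std},\rho_1,\rho_{n-1},\rho_n\}$. Its total dimension is $3n$.

**(b)** For $2\le k\le cn$ and sets with $|A|\ge n-k$, the minimal family is $\{\mathrm{std},\rho_1,\rho_2,\rho_{n-1},\rho_n\}$.

**(c)** For $\varepsilon>0$, $n\ge n_0(\varepsilon)$ and sets with $\bigl||A|-n/2\bigr|\ge\varepsilon n$, the gap is attained in
$$\{\mathrm{std},\rho_1,\rho_2,\rho_{n-2},\rho_{n-1},\rho_n\},$$
of total dimension $n^2+2n$. If $\varepsilon<1/12$, this is the minimal family.

**(d)** For sets with $\bigl||A|-n/2\bigr|\le\varepsilon n$, every $\rho_j$ with $j\ge1$ and $\binom nj<\frac18e^{2\varepsilon^2n}$ is necessary.

So both questions of [AG] have a sharp transition at $n/2$. For $k\le(\frac12-\varepsilon)n$, six irreps suffice. For $k\ge(\frac12+\varepsilon)n$, linearly many irreps are necessary, and their total dimension is exponential.

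I do not compute $c$ or $n_0$. For $cn<k\le(\frac12-\varepsilon)n$, the theorem places the size of a minimal family between four and six but does not determine it.

**Method.** An eigenvector with eigenvalue below $\gamma$ has a fixed share of its mass in the trivial and standard $S_n$-components (§2). On those components, the semigroup is controlled by moments of a one-particle evolution conditioned on the updates (§§3–4). Comparing these moments gives the theorems.

Constants $C$ may depend on $G$, but never on $n$, $t$ or the weights.

## 2. The interchange operator beyond the standard representation

**Lemma 3.** For all sufficiently large $n$ and all weights, $\Delta_T\ge1.05\,\gamma$ on every $S_n$-irrep $\mu\ne[n],[n-1,1]$.

Put $d=n-\mu_1$. Alon [Al] proved a lower bound of order $d\gamma$ for $d\le n/2$, using a heat-kernel comparison of Hermon, Kozma and Salez; see also [AK, HS]. We repeat that argument because we need its constants. The case $d=2$ requires a separate argument.

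*Proof.* We may assume $\gamma=1$. Put $P_t=e^{-tL}$ and $\mathbf e=n^{-1/2}(1,\dots,1)$. For a symmetric stochastic matrix $P$, let $D(P)=\sum_{x<y}P_{xy}(1-(xy))$.

The octopus inequality [CLR, Theorem 2.3] states that, for $c_x\ge0$,
$$\sum_{x<y;\ x,y\ne z}c_xc_y(1-(xy))\le\Bigl(\sum_{x\ne z}c_x\Bigr)\sum_{x\ne z}c_x(1-(xz)).$$
Take $c_x=P_{zx}$, add $P_{zz}\sum_{x\ne z}c_x(1-(xz))$ to both sides, and sum over $z$. This gives $D(P^2)\le2D(P)$. Hence
$$D(P_t)\le\lim_{l\to\infty}2^lD(P_{t/2^l})=t\Delta_T.\tag{2}$$

*Case $d>n/2$.* For $t=\log 2n$, all entries of $P_t$ are at least $1/(2n)$. By the content formula, $\sum_{x<y}(1-(xy))$ acts on $\mu$ as a scalar that is at least $\binom n2-\sum_i\binom{\mu_i}2\ge nd/2$. So (2) gives $\Delta_T\ge d/(4\log 2n)$, which suffices.

*Case $3\le d\le n/2$.* By Young's rule, $\mu$ occurs in the functions on $d$-tuples of distinct points, but not in the functions on $(d-1)$-tuples. Take a unit vector $F$ in such a copy of $\mu$, and extend it by zero to $[n]^d$. Its sum over any one coordinate vanishes.

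In $\langle F,D(P_t)F\rangle$, discard the nonnegative contribution of exchanges of two occupied sites. What remains is
$$\sum_{i=1}^d\langle F,(1-P_t)_iF\rangle-\sum_{\mathbf x}|F(\mathbf x)|^2\sum_{i\ne l}P_t(x_i,x_l),$$
where $(1-P_t)_i$ acts on coordinate $i$. The first sum is at least $d(1-e^{-t})$. The second is at most
$$\max_{|S|=d}\langle1_S,P_t1_S\rangle\le d^2/n+de^{-t}.$$
With $t=2$, (2) gives $\Delta_T\ge\frac d2(1-2e^{-2}-d/n)$. This bound is concave in $d$. It exceeds $1.09-4.5/n$ at $d=3$, and it tends to infinity at $d=n/2$.

*Case $d=2$.* Let $S_n$ act on real matrices by conjugation, and put $\nabla_{xy}=\delta_x-\delta_y$. The matrix of $(xy)$ is $I-\nabla_{xy}\nabla_{xy}^{\mathsf T}$, so
$$\Delta_TX=LX+XL-\mathcal W X,\qquad \mathcal WX=\sum_{x<y}a_{xy}\langle\nabla_{xy},X\nabla_{xy}\rangle\nabla_{xy}\nabla_{xy}^{\mathsf T}.$$
The irrep $[n-2,1,1]$ consists of the antisymmetric $X$ with $X\mathbf e=0$. There $\mathcal WX=0$, so $\Delta_T\ge2$.

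For positive semidefinite $X$, Duhamel's formula gives
$$e^{-t\Delta_T}X-P_tXP_t=\int_0^te^{-(t-s)\Delta_T}\mathcal W(P_sXP_s)\,ds=\sum_{x<y}r_{xy}\nabla_{xy}\nabla_{xy}^{\mathsf T}\tag{3}$$
with all $r_{xy}\ge0$, because $e^{-s\Delta_T}$ is an average of permutations. This is a form of Liggett's comparison inequality [L, Chapter VIII].

The irrep $[n-2,2]$ consists of the symmetric $M$ with zero diagonal and $M\mathbf e=0$. Suppose such an $M$, of operator norm $1$, is an eigenvector with eigenvalue $\lambda\le3/2$. Put $m=\max|M_{xy}|$.

Take a unit vector $v\perp\mathbf e$ with $Mv=\pm v$, and apply (3) to $vv^{\mathsf T}$. Taking traces gives $2\sum r_{xy}\le1$. Pairing with $M$ then gives $e^{-\lambda t}\le e^{-2t}+m$. Thus $m\ge e^{-3/2}-e^{-2}$.

Next apply (3) to $X=I-\mathbf e\mathbf e^{\mathsf T}\pm M$. Here $\|P_tXP_t\|\le2e^{-2t}$, so the off-diagonal entries give $e^{-\lambda t}m-1/n\le2e^{-2t}$. At $t=\frac12\log n$ this yields $m\le3n^{-1/4}$, a contradiction for large $n$. ∎

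## 3. One-particle estimates

Let $g_t$ be the random walk that starts at the identity and is multiplied on the left by each generator at a rate equal to its weight. Then $\mathbb E g_t=e^{-t\Delta}$, and $g_t^{-1}$ has the same law as $g_t$. Let $\mathcal B$ be the $\sigma$-field generated by the times and types of all updates.

For a nontrivial irrep $(\theta,V_\theta)$ of $G$, let $\mathcal V_\theta=\mathbb C^n\otimes V_\theta$. This is an irrep of $W_n$: the group $S_n$ permutes the sites, and $h$ acts at site $x$ by $\theta(h_x)$. Call the vectors in $\mathbf e\otimes V_\theta$ *flat*, and let $\Pi$ be the orthogonal projection onto them.

On $\mathcal V_\theta$ define
$$U_{s,t}=\mathbb E[g_tg_s^{-1}\mid\mathcal B],\qquad U_t=U_{0,t}.$$
This is the time-ordered product of the updates, which are unitary, and of the contractions $e^{-rL}$ over the intervals between them. If $\gamma\ge1$, then $\|U_tv\|^2$ is continuous in $t$ and, between updates,
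$$\frac d{dt}\|U_tv\|^2\le-2\|(1-\Pi)U_tv\|^2.\tag{4}$$
Set
$$N_p(t)=\max_{\theta\ne1}\ \max_{v\in\mathcal V_\theta,\ \|v\|=1}\mathbb E\|U_tv\|^p.$$
Independence of increments gives $N_p(s+t)\le N_p(s)N_p(t)$.

**Lemma 4.** Let $u,v\in\mathcal V_\theta$ be unit vectors, with $v$ flat. Then
$$\mathbb E|\langle u,(g_t-U_t)v\rangle|^2\le2/n.$$
If every update has at most $k$ non-identity coordinates, where $k\ge2$, then also $\operatorname{Var}\langle u,g_tv\rangle\le k/n$.

*Proof.* For the second claim, put $u_s=e^{-(t-s)\Delta}u$ and consider the martingale $\langle u_s,g_sv\rangle$, $0\le s\le t$. A generator $g$ causes the jump $\langle(g^{-1}-1)u_s,g_{s-}v\rangle$. The first vector is supported on at most $k$ sites, and the second has norm $n^{-1/2}$ at every site. So the squared modulus of the jump is at most $\frac kn\|(g^{-1}-1)u_s\|^2$. Summing against the rates bounds the variance by
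$$\frac kn\int_0^t2\langle u_s,\Delta u_s\rangle\,ds=\frac kn\bigl(\|u_t\|^2-\|u_0\|^2\bigr)\le\frac kn.$$

For the first claim, condition on $\mathcal B$ and use $u_s=U_{s,t}^*u$. Now only transpositions cause jumps of the martingale, and updates preserve $\|u_s\|$. The same computation applies with $\Delta_T$ and $k=2$. ∎

Let $\kappa_1$ be the minimum of $\gamma$ and the numbers $\lambda(\mathcal V_\theta)$. Let $\kappa_2$ be the minimum of $\gamma$ and the numbers $\lambda(\sigma)$, where $\sigma$ ranges over the nontrivial irreducible constituents of the representations $\operatorname{End}(\mathcal V_\theta)$. These constituents have depth at most two, so (1) gives
$$\kappa_1\ge\psi_1,\qquad\kappa_2\ge\psi_2.$$
For $B_n$ the constituents have zero or two sign factors, so $\kappa_2\ge\min(\gamma,\lambda_2)$.

**Lemma 5.**

(i) If $\kappa_2\ge1$, then $\mathbb E|\langle u,g_tv\rangle|^2\le e^{-t}+1/n$ for all unit $u,v\in\mathcal V_\theta$, and $N_2(t)\le C(e^{-t}+1/n)$.

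(ii) If $\kappa_1\ge1$ and every update has at most $k$ non-identity coordinates, where $k\ge2$, then $N_2(t)\le C\bigl((1+t)e^{-2t}+k/n\bigr)$.

*Proof.* By (4) and Jensen's inequality, every unit vector $v$ satisfies
$$\mathbb E\|U_tv\|^2\le e^{-2t}+2\int_0^te^{-2(t-s)}\,\mathbb E\|\Pi g_sv\|^2\,ds.\tag{5}$$

(i) In the Hilbert–Schmidt inner product, $\mathbb E|\langle u,g_tv\rangle|^2=\langle uu^*,e^{-t\Delta}(vv^*)\rangle$. By Schur's lemma, the invariant part of $\operatorname{End}(\mathcal V_\theta)$ consists of the scalars. It contributes $1/\dim\mathcal V_\theta\le1/n$, and its orthogonal complement contributes at most $e^{-t}$. Now sum over an orthonormal basis of flat vectors $u$ and use (5).

(ii) For a flat unit vector $u$, symmetry of the walk and Lemma 4 give
$$\mathbb E|\langle u,g_sv\rangle|^2=\mathbb E|\langle v,g_su\rangle|^2\le e^{-2s}+k/n.$$
Use (5) again. ∎

## 4. From any irrep to one particle

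In the limit arguments below, $n\to\infty$ along a sequence while $t$ stays fixed.

**Proposition 6.** Fix $r\in\{2,3\}$ and $0<\beta\le1$. Suppose that, for infinitely many $n$, we have weights with $\gamma\ge1$ and an irrep $\rho$ of depth at least $r$ with $\lambda(\rho)<\beta$. Then there are $c_0>0$ and a subsequence along which
$$\liminf_nN_r(t)\ge c_0e^{-\beta t}\qquad\text{for every }t\ge0.$$

*Proof.* Let $f$ be a unit eigenvector for $\lambda(\rho)$. Let $Q$ project onto the sum of the $[n]$- and $[n-1,1]$-isotypic components of $\rho|_{S_n}$. Lemma 3 gives
$$\gamma\ge\langle f,\Delta_Tf\rangle\ge1.05\,\gamma\,(1-\|Qf\|^2),$$
so $\|Qf\|^2\ge1/21$. For $F=Qf/\|Qf\|$, the spectral theorem then yields
$$\mathbb E\langle F,g_tF\rangle\ge e^{-\beta t}/21.\tag{6}$$
We will bound the left side by a constant times $N_r(t)$, plus $o(1)$. After passing to a subsequence, the depth is either constant or tends to infinity.

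### Case 1: the depth is a constant $j$

Write $\rho=\nu\otimes\rho'$. Here $\nu(h\pi)=\prod_x\chi(h_x)$ for a one-dimensional character $\chi$ of $G$, and $\rho'|_{G^n}$ contains $\theta_1\boxtimes\dots\boxtimes\theta_j\boxtimes1\boxtimes\dots\boxtimes1$ with all $\theta_i\ne1$.

By (1), $\rho'$ has a nonzero $S_n$-fixed vector. Its projection to this $G^n$-isotypic component is nonzero, since $S_n$ permutes the components transitively. The projection is also fixed by $S_{n-j}$. By Frobenius reciprocity, $\rho'$ therefore embeds in
$$\operatorname{Ind}_{G^j\times W_{n-j}}^{W_n}(\theta_1\boxtimes\dots\boxtimes\theta_j\boxtimes1).$$
This induced representation is the subspace of $\mathcal V_{\theta_1}\otimes\dots\otimes\mathcal V_{\theta_j}$ supported on tuples of distinct sites.

Among functions on such tuples, $[n]$ occurs once and $[n-1,1]$ occurs $j$ times. These components are spanned by functions of a single coordinate. Hence, on distinct tuples,
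$$F(x_1,\dots,x_j)=F_0+\sum_{i=1}^jF_i(x_i),\qquad\sum_xF_i(x)=0\quad(i\ge1),$$
with values in $\bigotimes_iV_{\theta_i}$.

Define $\tilde F$ by the same formula on all of $[n]^j$. Its summands are orthogonal, and each has a fraction $O(1/n)$ of its squared norm on tuples with a repetition. Thus $\|\tilde F-F\|=O(n^{-1/2})$.

Expand in orthonormal bases of the spaces $V_{\theta_i}$. This writes $\tilde F$ as a combination, with bounded coefficients, of boundedly many tensors $v_1\otimes\dots\otimes v_j$ of unit vectors, at most one of which is not flat. Consequently
$$\mathbb E\langle F,g_tF\rangle\le C_j\max\Bigl|\mathbb E\Bigl[\nu(g_t)\prod_{i=1}^j\langle u_i,g_tv_i\rangle\Bigr]\Bigr|+o(1),$$
where the maximum is over unit vectors $u_i,v_i$ with at most one $v_i$ not flat.

By Lemma 4, replacing $g_t$ by $U_t$ in the factors with flat $v_i$ costs $o(1)$. Since $\nu(g_t)$ is $\mathcal B$-measurable, conditioning on $\mathcal B$ then makes the same replacement in the remaining factor. Therefore
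$$e^{-\beta t}\le C_j\max\Bigl|\mathbb E\Bigl[\nu(g_t)\prod_{i=1}^j\langle u_i,U_tv_i\rangle\Bigr]\Bigr|+o(1).\tag{7}$$
As $j\ge r$, Hölder's inequality bounds the maximum by $N_r(t)$.

### Case 2: the depth tends to infinity

Call $g=h\pi$ *mixed* if every element of $G$ occurs at least $n/(2|G|)$ times among the $h_x$.

If $g$ is not mixed, Fourier inversion on $G$ shows that some entry of some matrix $\frac1n\sum_x\theta(h_x)$, $\theta\ne1$, has modulus at least $1/C$. Such an entry equals $\langle u,gv\rangle$ for flat basis vectors $u,v$. Lemma 4 and Markov's inequality give
$$\mathbb P(g_t\text{ is not mixed})\le CN_r(t)+o(1).$$
It remains to prove that $\langle F,gF\rangle\to0$ uniformly over mixed $g=h\pi$.

Fix $0<p<1$, and let $I\subseteq[n]$ contain each site independently with probability $p$. Let $J_I$ be the average of the elements of $\operatorname{Sym}(I)$, and let $\bar h_I$ be the average of $\sigma h\sigma^{-1}$ over $\sigma\in\operatorname{Sym}(I)$. Then $J_IhJ_I=J_I\bar h_I$.

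For $v\in\mathbb C^n$ we have $\|v-J_Iv\|^2\le\sum_{x\in I}|v_x|^2$. Hence $\mathbb E\|F-J_IF\|^2\le p$, and the same holds for $\pi F$. It follows that
$$|\langle F,gF\rangle|\le2\sqrt p+\mathbb E\|\bar h_I\pi F\|.$$
Decompose $\rho|_{G^n}$ orthogonally into irreps. Since $p$ is arbitrary, it suffices to show that $\mathbb E\|\bar h_I\|^2\to0$ on each summand $\boxtimes_x\theta_x$, uniformly in the summand and in $h$.

Call a set of sites *impure* if the $\theta_x$ on it are not all the same one-dimensional character. A *block* is an impure set of size $q=|G|+1\ge3$.

*Claim.* There is $\eta=\eta(G)>0$ with the following property. Place on a block every element of $G$ once and the identity once more. Then the average of the operators $\bigotimes_x\theta_x(h_x)$ over all rearrangements of these entries has norm at most $1-\eta$.

To prove the claim, note that there are only finitely many cases, so it is enough to exclude norm $1$. In that case all rearrangements send some unit vector $v$ to the same vector. Compare two arrangements that differ by exchanging entries $1$ and $\omega$. This shows that $v$ is fixed by the element with $\omega$ at $x$, $\omega^{-1}$ at $y$ and $1$ elsewhere, for all $\omega\in G$ and all $x\ne y$ in the block.

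Take commutators of such elements on pairs $\{x,y\}$ and $\{x,z\}$. Then $v$ is fixed by $[G,G]$ acting at any single site. So every $\theta_x$ is one-dimensional, and then $\theta_x(\omega)=\theta_y(\omega)$ for all $x,y,\omega$. This contradicts impurity and proves the claim.

A maximal family of disjoint impure pairs has at least $(\text{depth}-1)/2$ members, and this number tends to infinity. Fix $M$. With probability $1-o(1)$, the set $I$ contains $M$ of these pairs and has at least $pn/2$ sites, so it contains $M$ disjoint blocks. Also with probability $1-o(1)$, every element of $G$ has frequency at least $1/(3|G|)$ in $(h_x)_{x\in I}$.

For such $I$, compute $\bar h_I$ by first permuting the entries in $I$ uniformly and then averaging within each block. The entries that arrive in the $M$ blocks are, up to total variation $o(1)$, independent samples from these frequencies. The norm of a tensor product is the product of the norms, so the claim gives
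$$\|\bar h_I\|\le\bigl(1-\eta(3|G|)^{-q}\bigr)^M+o(1).$$
Letting $M\to\infty$ finishes the proof. ∎

## 5. Proof of Theorem 1

If $\psi<\psi_r$, then by (1) any minimizing irrep is spherical, and so it has depth greater than $r$. In each part we assume a sequence of counterexamples with $n\to\infty$, rescale the weights, and pass to the subsequence given by Proposition 6.

**(a)** Normalize $\kappa_2=1$. The minimizer has $\lambda(\rho)<1-\varepsilon$. Proposition 6 and Lemma 5(i) give $c_0e^{-(1-\varepsilon)t}\le Ce^{-t}$ for every $t$, which is impossible.

**(b)** If no $c$ works, there are counterexamples whose updates have at most $k=o(n)$ non-identity coordinates. Normalize $\kappa_1=1$. The minimizer has depth at least two and $\lambda(\rho)<1$. Proposition 6 and Lemma 5(ii) give $c_0e^{-t}\le C(1+t)e^{-2t}$ for every $t$, which is impossible.

**(c)** Normalize $\kappa_2=1$. The minimizer has depth at least three and $\lambda(\rho)<1$. Thus, for every $t$,
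$$\liminf_n N_3(t)\ge c_0e^{-t},\qquad\limsup_n N_2(t)\le Ce^{-t}.$$
We show that these equal decay rates force $|\langle\mathbf e,g_1\mathbf e\rangle|$ to lie near $0$ or $1$, whereas the hypothesis on the updates forces intermediate values.

*Step 1: all moments decay at the same rate.* For $p>3$, Hölder's inequality gives $N_3^{p-2}\le N_2^{p-3}N_p$. Hence $\liminf_n N_p(t)\ge c_pe^{-t}$, with $c_p>0$ independent of $t$. Using $N_p(t)^l\ge N_p(lt)$ and letting $l\to\infty$, we obtain
$$\liminf_nN_p(t)\ge e^{-t}\qquad(p>3,\ t\ge0).\tag{8}$$

*Step 2: the flat vector survives almost intact.* Fix $\zeta>0$ and put $T=1+\zeta$. Apply (8) with $p=p_n\to\infty$ slowly enough, and set $\delta_n=p_n^{-1/2}$. We obtain characters $\theta$ and unit vectors $v\in\mathcal V_\theta=\mathbb C^n$, depending on $n$, for which the event $\Omega=\{\|U_Tv\|^2\ge1-\delta_n\}$ has probability at least $e^{-T}-o(1)$.

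On $\Omega$, (4) gives $\|U_rv\|^2\ge1-\delta_n$ for all $r\le T$, and
$$\int_0^T\|(1-\Pi)U_rv\|^2\,dr\le\delta_n/2.$$
So for each $s\in[0,1]$ there is a deterministic $r\in[0,\zeta]$ with
$$\mathbb E\Bigl[1_\Omega\bigl(\|(1-\Pi)U_rv\|^2+\|(1-\Pi)U_{r+s}v\|^2\bigr)\Bigr]\le\delta_n/\zeta.$$
With probability at least $e^{-T}-o(1)$, both $U_rv$ and $U_{r+s}v$ are therefore within $o(1)$ of unit multiples of $\mathbf e$. In that event $|\langle\mathbf e,U_{r,r+s}\mathbf e\rangle|\ge1-o(1)$.

Define $\ell(g)=\arccos|\langle\mathbf e,g\mathbf e\rangle|$, computed in $\mathcal V_\theta$. Since $U_{r,r+s}$ has the law of $U_s$, Lemma 4 shows that for each fixed $\xi>0$,
$$\inf_{0\le s\le1}\mathbb P(\ell(g_s)\le\xi)\ge e^{-T}-o(1).\tag{9}$$

*Step 3: intermediate values occur.* The angle between complex lines is a unitarily invariant metric, so $|\ell(g'g)-\ell(g)|\le\ell(g')$. Transpositions have $\ell=0$. By hypothesis, updates have $\ell\le\arccos\varepsilon\le\pi/2-\varepsilon$.

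Let $\tau$ be the first time $s$ at which $\ell(g_s)>\varepsilon/2$. If $\tau$ is finite, then
$$\varepsilon/2<\ell(g_\tau)\le\pi/2-\varepsilon/2.$$
Lemma 5(i) gives
$$\mathbb E\cos^2\ell(g_1)\le e^{-1}+1/n.\tag{10}$$
On $\{\tau>1\}$ we have $\cos^2\ell(g_1)\ge\cos^2(1/2)>3/4$. Since $4/(3e)<1/2$, it follows that $\mathbb P(\tau\le1)\ge1/2$ for large $n$.

Take $\xi<\varepsilon/4$. The strong Markov property at $\tau$, together with (9), gives
$$\mathbb P\bigl(\varepsilon/4<\ell(g_1)<\pi/2-\varepsilon/4\bigr)\ge\tfrac12e^{-T}-o(1).$$
This event is disjoint from $\{\ell(g_1)\le\xi\}$. Combining it with (9) and (10) yields
$$e^{-1}\ge e^{-1-\zeta}\bigl(\cos^2\xi+\tfrac12\sin^2(\varepsilon/4)\bigr).$$
This is false when $\xi$ and $\zeta$ are small. ∎

## 6. Proof of Theorem 2

We take $c$ small, so that $2\le k\le cn$ forces $n$ to be large.

### 6.1 The families attain the gap

For (a) this is Theorem 1(b). For (c) it is Theorem 1(c), because the average sign of $s_A$ is $1-2|A|/n$.

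For (b), part (c) reduces the task to proving $\lambda_{n-2}\ge\min(\gamma,\lambda_2,\lambda_n)$. If no $c$ works, there is a sequence with $k/n\to0$ and
$$\lambda_{n-2}<\min(\gamma,\lambda_2,\lambda_n)=1.$$
We have $\rho_{n-2}=\nu\otimes\rho_2$ with $\nu(s_A)=(-1)^{|A|}$. So (7) gives, for each $t$, unit vectors $u,u',v$ with
$$e^{-t}\le C\,\bigl|\mathbb E[\nu(g_t)\langle u,U_tv\rangle\langle u',U_t\mathbf e\rangle]\bigr|+o(1).\tag{11}$$
The right side is quadratic in $U_t$. We may therefore replace each factor $s_A$ in $U_t$ by $-s_A=s_{A^c}$, where $|A^c|\le k$, leaving $\nu(g_t)$ unchanged.

Since $\lambda_n=2\sum_{|A|\text{ odd}}\alpha_A\ge1$, we can choose $0\le\alpha'_A\le\alpha_A$, supported on odd sets, with $\sum_A\alpha'_A=1/2$. Mark each occurrence of the update $s_A$ independently with probability $\alpha'_A/\alpha_A$. Let $U'_t$ be $U_t$ with the marked factors deleted.

All factors are contractions in both $\ell^2$ and $\ell^\infty$. By telescoping, each deletion changes $U_t\mathbf e$ by at most $2\sqrt{k/n}$. The expected number of deletions is $t/2$, so
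$$\mathbb E\|U_t\mathbf e-U'_t\mathbf e\|\le t\sqrt{k/n}=o(1).$$
We may thus replace $U_t\mathbf e$ by $U_t'\mathbf e$ in (11).

Now condition on the unmarked updates, which determine $U'_t$. The conditional mean of $\nu(g_t)U_t$ is a product of orthogonal matrices and of factors $e^{-sK}$, of total duration $t$, where
$$K=L+\sum_A\alpha'_A(1+s_{A^c})=\sum_A2\alpha'_A\,(L+1_A).$$
Here $1_A$ denotes the coordinate projection. Two orthogonal projections satisfy $\|\Pi+1_{A^c}\|\le1+\|\Pi1_{A^c}\|$, so
$$L+1_A\ge2-\Pi-1_{A^c}\ge1-\sqrt{k/n}.$$
The conditional mean therefore has norm at most $e^{-t}+o(1)$. By Lemma 5(i),
$$\mathbb E\|U'_t\mathbf e\|\le N_2(t)^{1/2}+o(1)\le Ce^{-t/2}+o(1).$$
So (11) gives $e^{-t}\le Ce^{-3t/2}$ for all $t$, a contradiction.

### 6.2 Necessity in (a), (b) and (c)

We use a standard fact. If $H_0,H_1$ are Hermitian and $H_1\ge0$, then as $s\to\infty$ the least eigenvalue of $H_0+sH_1$ tends to that of the compression of $H_0$ to $\ker H_1$. If the kernel is zero, it tends to infinity.

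By (1), $\rho_j$ is the unique minimizer as soon as $\lambda_j$ is smaller than $\gamma$ and than every other $\lambda_i$, $i\ge1$. We identify sets with vectors in $\mathbb F_2^n$.

**The irrep $\mathrm{std}$.** The sets of size at most $2$ span $\mathbb F_2^n$, and so do the sets of size at least $n-2$. Give one of these classes weight $s\to\infty$, and give every transposition weight $1$. Then $\lambda(\rho)\to\infty$ unless $\rho$ factors through $S_n$. Among the remaining nontrivial irreps, $\mathrm{std}$ is the unique minimizer by Lemma 3.

**The irreps $\rho_1,\rho_{n-1},\rho_n$.** Fix $S$ with $j=|S|\in\{1,n-1,n\}$. The hyperplane $S^\perp$ is spanned by the singletons outside $S$ and the pairs inside $S$. It is also spanned by sets of size at least $n-2$:

- If $S=\{x\}$, use $[n]\setminus\{x\}$ and the sets $[n]\setminus\{x,y\}$.
- If $S=[n]$, use all sets whose size is the even member of $\{n-2,n-1\}$.
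- If $S=[n]\setminus\{x\}$, use the sets $B\cup\{x\}$, where $B\subset S$ and $|B|$ is the even member of $\{n-3,n-2\}$.

Give such a spanning family weight $s\to\infty$, and give every transposition weight $1$. Then $\lambda_j\to j(n-j)<n=\gamma$, while $\lambda_i\to\infty$ for every other $i\ge1$. This completes (a).

**The irrep $\rho_2$.** Give every transposition weight $s\to\infty$. Spread total weight $1$ uniformly over the sets of size $n-1$, and do the same for size $n-2$. Then $\gamma\to\infty$, and compression to the constant vector gives $\lambda_j\to2-(-1)^j\varphi(n-2j)$, where
$$\varphi(x)=\frac xn+\frac{x^2-n}{n(n-1)}=\frac{(x+n)(x-1)}{n(n-1)}.$$
The function $\varphi$ is nonnegative and increasing on $[1,n]$. On $[-n,1]$ it satisfies $|\varphi|\le\frac14+o(1)$. Since $\varphi(n-4)=1-o(1)$, the unique minimum over $j\ge1$ is at $j=2$. This completes (b).

**The irrep $\rho_{n-2}$.** Choose $m\equiv2\pmod4$ with $m=5n/6+O(1)$. Split $[n]=X\sqcup Y$ with $|X|=m$, and fix $A_0\subset X$ of odd size $m/2$. Assign the following weights:

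- weight $s\to\infty$ to the transpositions within $X$ and within $Y$, to the flip of $X$, and to the flips of pairs in $Y$;
- weight $1/|Y|$ to each transposition between $X$ and $Y$;
- weight $3$ to the flip of $A_0$.

The flipped sets have sizes $2$, $m/2$ and $m$. They are allowed in (c) when $\varepsilon<1/12$ and $n$ is large. As $s\to\infty$, we have $\gamma\to n/|Y|=6+O(1/n)$.

In $\bigoplus_j\rho_j$, the kernel of the weight-$s$ part has a basis consisting of the indicators of
$$\{T:T\subseteq X,\ |T|=i\}\quad\text{and}\quad\{[n]\setminus T:T\subseteq X,\ |T|=i\},\qquad i\text{ even}.$$
The compression of the remaining part is diagonal in this basis. Its entries are, respectively,
$$i+3(1-K_i)\quad\text{and}\quad i+3(1+K_i),$$
where $K_i$ is the average of $(-1)^{|A_0\cap T|}$ over the $i$-subsets $T$ of $X$. Here
$$K_0=1,\qquad K_2=-\frac1{m-1},\qquad K_4=\frac3{(m-1)(m-3)}.$$
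Entries with $i\ge6$ are at least $6$. Apart from the trivial representation, the unique smallest entry is therefore $5-3/(m-1)$, and it belongs to $\rho_{n-2}$. The earlier constructions also use sets allowed in (c), so (c) is complete.

### 6.3 Proof of (d)

We truncate a Fourier construction of the kind used in [AG, Z]. Let $k_i(A)$ be the average of $(-1)^{|A\cap S|}$ over the $i$-subsets $S$ of $[n]$. Put
$$\alpha_A=2^{-n}(1+k_j(A))\quad\text{if }\bigl||A|-n/2\bigr|\le\varepsilon n,$$
and $\alpha_A=0$ otherwise. Give every transposition weight $s\to\infty$. Then $\gamma\to\infty$ and
$$\lambda_i\to\sum_A\alpha_A-\sum_A\alpha_Ak_i(A).$$
For $i\ge1$, orthogonality of characters gives
$$2^{-n}\sum_{A\subseteq[n]}(1+k_j(A))\,k_i(A)=\delta_{ij}\Big/\binom nj.$$
By Hoeffding's inequality, the omitted sets contribute at most $4e^{-2\varepsilon^2n}$ in absolute value to this sum. So $i=j$ is the unique minimizer whenever $1/\binom nj>8e^{-2\varepsilon^2n}$. ∎
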